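# Flag Varieties and Local Rules: a Short Proof of van Leeuwen's Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let two flags be chosen generically in irreducible components of the variety of flags stable under a nilpotent transformation. Van Leeuwen proved that the Jordan types of the intersections of their parts obey the local rules of the Robinson–Schensted algorithm, which refines Steinberg's description of their relative position. We give a short proof, over any infinite field. When the transformation varies along with the flags, genericity passes to subquotients, because passing to a subquotient is then a surjective linear map. Only the last local rule remains to be checked, and it concerns two hyperplanes. The same argument gives van Leeuwen's interpretations of the transposed Robinson–Schensted algorithm and of the Schützenberger algorithm.

*Mathematics Subject Classification:* 05E10, 14M15, 20G15.

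## §0. Introduction.

The Robinson–Schensted correspondence can be computed by filling a square array with partitions, subject to rules that involve only four neighbouring entries [Fo], [vL1]. Van Leeuwen [vL2, Theorem 6.3] showed that this array consists of the Jordan types of a nilpotent transformation $\eta$ on the spaces $f_i\cap f'_j$, for generic $\eta$-stable flags $f,f'$. His theorem contains that of Steinberg [St2] (see also [Sp2]) on the relative position of $f$ and $f'$. Our purpose is to give a simpler proof of it. We also obtain the other two theorems on local rules in that paper [vL2, Theorems 7.6 and 3.3].

The rule at the last position of the array is a matter of linear algebra. The difficulty lies in reaching the other positions. For fixed $\eta$, the intersection of a generic stable flag with a stable hyperplane need not be generic in that hyperplane, so a direct induction fails. In [vL2] this is overcome by following an entire bumping path twice: once while cutting a flag with a hyperplane, and once while constructing an extension of the transformation and the flag to a larger space. A third induction combines the two.

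We need none of these steps. Instead we fix the flags and let $\eta$ vary, which gives an equivalent notion of genericity. In a suitable basis $\eta$ is then a matrix in which certain entries vanish and the others are free. Its restriction to $f_i\cap f'_j$ is a submatrix of the same kind, and so is generic too. Every non-trivial position of the array is therefore the last position of the array of a generic triple.

In §1 and §2 we prove the facts needed about Jordan types and stable flags. In §3 we show that genericity passes to subquotients, and in §4 we deduce the main theorem. The transposed Robinson–Schensted algorithm is treated in §5, and the Schützenberger algorithm in §6.

Our notation mostly follows [vL2]. Partitions are identified with their diagrams, whose rows and columns are numbered from $0$. Column $c$ of $\lambda$ has length $\lambda^{\rm t}_c$. We write $\mu\prec\lambda$ if $\mu$ is obtained by removing a single square $\lambda-\mu$ from $\lambda$; such a square is a *corner* of $\lambda$. The relation $\mu\preceq\lambda$ also allows equality. The set of standard tableaux of shape $\lambda$ is $\mathcal T_\lambda$. A tableau $T$ with $n$ squares is regarded as a chain $\emptyset=T^0\prec\cdots\prec T^n$, and $T^-$ is this chain without its last term. Permutations in $\mathbf S_n$ act on $\{0,\ldots,n-1\}$.

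We use the bijectivity of the Robinson–Schensted correspondence $RS$, and its description by local rules, recalled in §4. From algebraic geometry we use the theorem on fibre dimensions and three standard facts: orbits are locally closed, images of morphisms are constructible, and a dense constructible subset contains a dense open subset.

The ingredients of the proof have the following precedents. Proposition 2.1 goes back to Spaltenstein [Sp1]. The two descriptions of the components of the variety of triples, used in proposition 3.1, are due to Steinberg [St1]; Karp and Thomas [KT] use a finite field analogue. Lemmas 4.3, 5.2 and 6.2 are versions of [vL2, Lemmas 6.4, 7.3 and 3.2]. All of these are proved here. Submatrices of generic nilpotent matrices appear in Gansner's work on posets [Ga], and in Melnikov's projections of orbital varieties to Levi factors [Me, 4.1.1], which are the closest precedent for proposition 3.3. The generic Jordan types for fixed flags can also be identified by combining the Gansner–Saks theorem with Greene's theorem (see [BF, §§3 and 6], and [Ng, §2.3] for a recent statement of the result). We use neither of those theorems, nor that of [St2]. Our contribution is the reduction of all the local rules to the last one.

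## §1. Nilpotent transformations.

Let $V$ be a vector space of dimension $n$ over a field $k$. We take $k$ algebraically closed; the remark in §2 extends the theorems to all infinite fields. Let $\eta$ be a nilpotent endomorphism of $V$, of Jordan type $\lambda$. If $U$ is a quotient of two $\eta$-stable subspaces, $J(U)$ denotes the Jordan type of the transformation induced on $U$. Put
$$
W_c(U)=\ker(\eta|_U)\cap\eta^cU,\qquad
D_c=\{\,\phi\in V^*:\phi(\operatorname{im}\eta+\ker\eta^c)=0\,\}.
$$
Both sequences of spaces decrease with $c$. A Jordan basis shows that $\dim W_c(V)=\dim D_c=\lambda^{\rm t}_c$, and that $\dim\ker\eta^c$ is the number of squares of $\lambda$ in columns $<c$. For a stable subspace $U$ one has $W_c(U)\subseteq W_c(V)$ for all $c$, whence $J(U)\subseteq\lambda$. By duality $J(V/U)\subseteq\lambda$ as well.

**1.1. Proposition.** *Let $\Phi$ be a subspace of $D_0$, and let $U\supseteq\operatorname{im}\eta$ be the common kernel of its elements. Then $\lambda\setminus J(U)$ has exactly $\dim(\Phi\cap D_c)$ squares in columns $\geq c$.*

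*Proof.* There are $\dim\Phi$ squares in all. The number in columns $<c$ is the codimension of $U\cap\ker\eta^c$ in $\ker\eta^c$. This is the rank of the restriction map $\Phi\to(\ker\eta^c)^*$, whose kernel is $\Phi\cap D_c$. ∎

A hyperplane is stable if and only if it contains $\operatorname{im}\eta$. So if $\mu\prec\lambda$ and $\lambda-\mu=(r,c)$, the stable hyperplanes of type $\mu$ are the kernels of the elements of the non-empty set $D_c\setminus D_{c+1}$, and $\dim D_c=r+1$.

**1.2. Lemma.** *The centraliser $C$ of $\eta$ in $\mathbf{GL}(V)$ is transitive on the stable hyperplanes of any given type.*

*Proof.* Let $v_0,v_1,\ldots$ generate the blocks, of sizes $\lambda_0,\lambda_1,\ldots$, of a Jordan decomposition. For a stable hyperplane $H=\ker\phi$, let $s$ be the last index with $\phi(v_s)\neq0$. Replace each $v_i$ with $i<s$ by $v_i-\phi(v_i)\phi(v_s)^{-1}v_s$. As $\lambda_i\geq\lambda_s$, the non-zero vectors $\eta^av_i$ again form a Jordan basis, and $H$ is now spanned by all of them except $v_s$. The type of $H$ determines $\lambda_s$. For two hyperplanes of the same type, some element of $C$ therefore matches the two bases so obtained, together with their omitted vectors. ∎

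## §2. Stable flags.

A flag $f$ is a chain $f_0\subset\cdots\subset f_n=V$ with $\dim f_i=i$. Let $\mathcal F_\eta$ be the variety of flags whose parts are $\eta$-stable. For $T\in\mathcal T_\lambda$ put
$$
\begin{aligned}
\mathcal F_{\eta,T}&=\{\,f\in\mathcal F_\eta: J(f_i)=T^i\text{ for all }i\,\},\\
\mathcal F^*_{\eta,T}&=\{\,f\in\mathcal F_\eta: J(V/f_{n-i})=T^i\text{ for all }i\,\}.
\end{aligned}
$$
These sets are defined by rank conditions, so they are locally closed. Each of the two collections partitions $\mathcal F_\eta$.

**2.1. Proposition.** *The sets $\mathcal F_{\eta,T}$ and $\mathcal F^*_{\eta,T}$ are non-empty and irreducible. If $n>0$, every stable hyperplane $H$ with $J(H)=T^{n-1}$ is a part of some flag in $\mathcal F_{\eta,T}$, and every stable line $l$ with $J(V/l)=T^{n-1}$ is a part of some flag in $\mathcal F^*_{\eta,T}$.*

*Proof.* The case $n=0$ is trivial. Otherwise, the flags in $\mathcal F_{\eta,T}$ passing through such an $H$ form a copy of $\mathcal F_{\eta|_H,T^-}$, which is non-empty and irreducible by induction. By lemma 1.2 the action of $C$ gives a surjective morphism
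$$
C\times\mathcal F_{\eta|_H,T^-}\longrightarrow\mathcal F_{\eta,T}.\tag{1}
$$
The group $C$ is irreducible, being open in the vector space of endomorphisms commuting with $\eta$. Hence $\mathcal F_{\eta,T}$ is irreducible. Taking annihilators in $V^*$ gives the statements about $\mathcal F^*_{\eta,T}$. ∎

*Remark.* Suppose that $V$ and $\eta$ are defined over an infinite field $k_0$ with algebraic closure $k$. The $k_0$-points of $C$ are then dense, and $H$ can be chosen over $k_0$. By (1) and induction, the $k_0$-points of $\mathcal F_{\eta,T}$ are dense. The same follows for $\mathcal F^*_{\eta,T}$, for products of these varieties, and for $\mathcal F_\eta$. A dense open subset of any of them thus cuts out a dense open subset of its set of $k_0$-points. Jordan types and dimensions are unchanged by field extension, so theorems 4.2, 5.3 and 6.3 hold over $k_0$ once they are proved over $k$.

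## §3. Relative positions and generic triples.

By Bruhat's lemma, any two flags $f,f'$ admit an *adapted basis* $e_0,\ldots,e_{n-1}$, which means that
$$
f_i=\langle e_0,\ldots,e_{i-1}\rangle,\qquad f'_j=\langle e_{\sigma_0},\ldots,e_{\sigma_{j-1}}\rangle
$$
for some $\sigma\in\mathbf S_n$. This permutation is the *relative position* $\pi(f,f')$. It characterises the orbit of $(f,f')$ under $G=\mathbf{GL}(V)$, and is determined by
$$
\dim(f_i\cap f'_j)=\#\{\,b<j:\sigma_b<i\,\}.\tag{2}
$$

Let $N(f,f')$ be the vector space of all $\eta$ with $\eta f_i\subseteq f_{i-1}$ and $\eta f'_i\subseteq f'_{i-1}$ for $1\leq i\leq n$. These are the nilpotent transformations for which both flags are stable. Each flag orders the adapted basis, and $N(f,f')$ is spanned by the elementary matrices $e_b\mapsto e_a$ for which $e_a$ precedes $e_b$ in both orders.

We now let $\eta$ vary, and consider the $G$-variety of *triples*
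$$
Z(V)=\{\,(\eta,f,f'):\eta\in N(f,f')\,\}.
$$
It is covered by the irreducible subsets of each of the following three kinds, which we call *slices*:
$$
N(f,f')\times\{(f,f')\},\qquad
\{\eta\}\times\mathcal F_{\eta,P}\times\mathcal F_{\eta,Q},\qquad
\{\eta\}\times\mathcal F_{\eta,P}\times\mathcal F^*_{\eta,Q}.
$$

**3.1. Proposition.** *Fix one of the three kinds. A $G$-stable subset $X$ of $Z(V)$ contains a dense open subset of $Z(V)$ if and only if it contains a dense open subset of every slice of that kind.*

*Proof.* We first show that, as $S$ runs through the slices of the given kind, the closures of the sets $G\cdot S$ are exactly the irreducible components of $Z(V)$. Each $G\cdot S$ is irreducible, being an image of $G\times S$.

For the first kind, $G\cdot S$ is the locally closed set of triples with a given relative position. It maps onto the orbit of $(f,f')$ with fibres of dimension $d=\dim N(f,f')$. The stabiliser of $(f,f')$ consists of the sums of an invertible diagonal matrix and an element of $N(f,f')$, so the orbit has dimension $n^2-n-d$. Hence $\dim G\cdot S=n^2-n$. We have partitioned $Z(V)$ into $n!$ irreducible locally closed sets of equal dimension. Their closures are therefore distinct, and are its components.

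For the other two kinds, $G\cdot S$ depends only on $(P,Q)$, and there are $n!$ pairs of standard tableaux of equal shape with $n$ squares. Each of the $n!$ components lies in the closure of one of these sets, and so equals it. By counting, every pair $(P,Q)$ gives a component.

Now if the interior of $X$ is dense, it meets every component, and hence every $G\cdot S$. Being $G$-stable it meets $S$, in a non-empty and therefore dense open subset. Conversely, choose finitely many slices $S$ for which the sets $G\cdot S$ cover $Z(V)$. If each has a dense open subset $S^\circ\subseteq X$, then the union of the sets $G\cdot S^\circ$ is constructible, dense in $Z(V)$, and contained in $X$. ∎

**3.2. Definition.** *A property of triples, invariant under linear isomorphisms, is **generic** if for every $V$ it holds on a dense open subset of $Z(V)$.*

Let $(\eta,f,f')$ be a triple, and let $B\subseteq A$ be two subspaces, each of the form $f_i\cap f'_j$. The images in $A/B$ of the spaces $f_a\cap A$ form a flag $g$, once repetitions are dropped. In the same way $f'$ gives a flag $g'$. With the transformation induced by $\eta$ they form a triple in $Z(A/B)$, which we call a *subquotient* of $(\eta,f,f')$.

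**3.3. Proposition.** *If a property is generic, then so is the property that all subquotients have it.*

*Proof.* By proposition 3.1 we may work with slices of the first kind. Fix $f,f'$ and an adapted basis. Since $A$ and $B$ are spanned by subsets of this basis, the basis vectors in $A\setminus B$ give a basis of $A/B$. That basis is adapted to $(g,g')$, and its two orders are restrictions of the original ones. The linear map
$$
N(f,f')\longrightarrow N(g,g')
$$
extracts the corresponding submatrix. It is surjective, by the description of both spaces in terms of elementary matrices. The given property holds on a non-empty open subset of $N(g,g')$, whose inverse image is thus non-empty and open in $N(f,f')$. It remains to intersect these inverse images over the finitely many choices of $(A,B)$. ∎

## §4. The Robinson–Schensted algorithm.

**4.1. Definition.** *A configuration of partitions $\begin{pmatrix}\nu&\mu\\ \mu'&\lambda\end{pmatrix}$ has type*

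- *$RS0$ if $\nu=\mu\preceq\mu'=\lambda$ or $\nu=\mu'\preceq\mu=\lambda$;*
- *$RS1$ if $\nu=\mu=\mu'\prec\lambda$, with $\lambda-\mu$ in row $0$;*
- *$RS2$ if $\nu\prec\mu=\mu'\prec\lambda$, with $\lambda-\mu$ one row below $\mu-\nu$;*
- *$RS3$ if $\nu\prec\mu\prec\lambda$ and $\nu\prec\mu'\prec\lambda$, with $\mu\neq\mu'$.*

*A family $(\lambda^{[i,j]})_{0\leq i,j\leq n}$ has type $RS$ if each configuration*
$$
\begin{pmatrix}\lambda^{[i,j]}&\lambda^{[i,j+1]}\\ \lambda^{[i+1,j]}&\lambda^{[i+1,j+1]}\end{pmatrix}\tag{3}
$$
*has one of these four types.*

The description of the algorithm by local rules ([Fo]; [vL1, 3.2]) is as follows. Suppose that $(P,Q)=RS(\sigma)$, and that a family of type $RS$ satisfies $\lambda^{[i,n]}=P^i$ and $\lambda^{[n,j]}=Q^j$ for all $i,j$. Then
$$
|\lambda^{[i,j]}|=\#\{\,b<j:\sigma_b<i\,\}.\tag{4}
$$

**4.2. Theorem** (van Leeuwen). *Let $\eta$ have Jordan type $\lambda$, let $P,Q\in\mathcal T_\lambda$, and put $\sigma=RS^{-1}(P,Q)$. There is a dense open subset of $\mathcal F_{\eta,P}\times\mathcal F_{\eta,Q}$ on which the family $\lambda^{[i,j]}=J(f_i\cap f'_j)$ has type $RS$ and $\pi(f,f')=\sigma$.*

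We begin with the last configuration of the family.

**4.3. Lemma.** *The following property is generic: either $V=0$, or, with $H=f_{n-1}$ and $H'=f'_{n-1}$, the configuration*
$$
\begin{pmatrix}\nu&\mu\\ \mu'&\lambda\end{pmatrix}=\begin{pmatrix}J(H\cap H')&J(H)\\ J(H')&J(V)\end{pmatrix}
$$
*has type $RS1$, $RS2$ or $RS3$.*

*Proof.* By proposition 3.1 it suffices to work on a slice of the second kind. There $\lambda,\mu,\mu'$ are constant, and $(H,H')$ ranges over all pairs of stable hyperplanes of types $\mu,\mu'$, by proposition 2.1. If $\mu\neq\mu'$, then $H\neq H'$ and the type is $RS3$.

Suppose that $\mu=\mu'$, and put $\lambda-\mu=(r,c)$. Then $H,H'$ are the kernels of arbitrary forms $\phi,\phi'\in D_c\setminus D_{c+1}$, where $\dim D_c=r+1$. If $r=0$, then $H=H'$ and the type is $RS1$.

If $r>0$, then on a non-empty open subset of the slice, $\Phi=\langle\phi,\phi'\rangle$ is a plane in $D_c$ that meets each subspace $D_d$ with $d\geq c$ in the least possible dimension:
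$$
\dim(\Phi\cap D_d)=\max\bigl(0,\ \lambda^{\rm t}_d-(r-1)\bigr).
$$
The right hand side counts how many of the rows $r-1$ and $r$ of $\lambda$ reach column $d$. By proposition 1.1, the two squares of $\lambda\setminus\nu$ therefore lie in the columns in which these two rows end. So $\mu-\nu$ is the last square of row $r-1$, and the type is $RS2$. ∎

*Proof of theorem 4.2.* By propositions 3.3 and 3.1, there is a dense open subset of $\mathcal F_{\eta,P}\times\mathcal F_{\eta,Q}$ on which all subquotients of $(\eta,f,f')$ have the property of lemma 4.3. Take $(f,f')$ in this subset. For $0\leq i,j<n$ put
$$
U=f_{i+1}\cap f'_{j+1},\qquad H=f_i\cap U,\qquad H'=f'_j\cap U.
$$
The entries of (3) are the types of $H\cap H'$, $H$, $H'$ and $U$, and both $H$ and $H'$ have codimension at most $1$ in $U$. If either equals $U$, then (3) has type $RS0$. Otherwise they are the hyperplanes of the two flags of the subquotient on $U$, so (3) has type $RS1$, $RS2$ or $RS3$. The family thus has type $RS$, and comparing (2) with (4) gives $\pi(f,f')=\sigma$. ∎

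*Remark.* The obstruction mentioned in the introduction already occurs for $\lambda=(2,1)$ and $H=\ker\eta$. All stable flags with $J(f_2)=(2)$ cut out the same flag in $H$, the one through $\operatorname{im}\eta$, although every flag in $H$ is stable. Proposition 3.3 makes no claim about the density of such images for fixed $\eta$. It concerns only properties of isomorphism classes of triples, and the local rules are properties of that kind.

## §5. The transposed Robinson–Schensted algorithm.

Here one of the two hyperplanes is replaced by a line.

**5.1. Lemma.** *For a stable line $l$, the square $\lambda-J(V/l)$ lies in the column $c$ for which $l\subseteq W_c(V)$ and $l\not\subseteq W_{c+1}(V)$.*

*Proof.* The number of squares of $\lambda$ in columns $\geq d$ is $\dim\eta^dV$. On passing to $V/l$ it drops by $\dim(l\cap\eta^dV)$, which equals $\dim(l\cap W_d(V))$ because $l\subseteq\ker\eta$. ∎

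**5.2. Lemma.** *The following property is generic: either $V=0$, or, with $H=f_{n-1}$ and $l=f'_1$, the configuration*
$$
\begin{pmatrix}\nu&\mu\\ \mu'&\lambda\end{pmatrix}=\begin{pmatrix}J(H/(H\cap l))&J(H)\\ J(V/l)&J(V)\end{pmatrix}
$$
*has type $RS1$, $RS2$ or $RS3$ after each partition is transposed.*

*Proof.* Work on a slice of the third kind. If $\mu\neq\mu'$, then $l\subseteq H$, since otherwise $H\cong V/l$ compatibly with $\eta$. This gives $RS3$.

Suppose that $\mu=\mu'$, with $\lambda-\mu$ in column $c$. For each $H$, the line $l$ ranges over all lines of $W_c(V)$ outside $W_{c+1}(V)$, and $W_c(H)$ is a proper subspace of $W_c(V)$. As $\dim\eta^cH$ is constant on the slice, the condition $l\not\subseteq\eta^cH$ defines a non-empty open subset, to which we restrict. If $c=0$, then $H\cap l=0$, which gives $RS1$. If $c>0$, then $l\subseteq\eta^cV\subseteq\eta^{c-1}H$. Lemma 5.1, applied to $H$, places $\mu-\nu$ in column $c-1$, which gives $RS2$. ∎

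**5.3. Theorem** (van Leeuwen). *Let $\eta$ have Jordan type $\lambda$, let $P,Q\in\mathcal T_\lambda$, and put $\sigma=RS^{-1}(P^{\rm t},Q^{\rm t})$. There is a dense open subset of $\mathcal F_{\eta,P}\times\mathcal F^*_{\eta,Q}$ on which the family $\lambda^{[i,j]}=J(f_i/(f_i\cap f'_{n-j}))^{\rm t}$ has type $RS$ and $\pi(f,f')\tilde n=\sigma$, where $\tilde n$ is the permutation $b\mapsto n-1-b$.*

*Proof.* By propositions 3.3 and 3.1, we may assume that all subquotients have the property of lemma 5.2. Put $U=f_{i+1}/(f_{i+1}\cap f'_{n-j-1})$, and let $H$ and $l$ be the images in $U$ of $f_i$ and $f_{i+1}\cap f'_{n-j}$. The entries of (3) are the transposed types of $H/(H\cap l)$, $H$, $U/l$ and $U$. If $H=U$ or $l=0$, then (3) has type $RS0$. Otherwise $H$ is the hyperplane of the first induced flag and $l$ is the line of the second, so (3) has one of the other three types.

Finally, (2) shows that $|\lambda^{[i,j]}|$ counts the $b<j$ with $\pi(f,f')_{n-1-b}<i$. The last assertion follows from (4). ∎

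## §6. The Schützenberger algorithm.

In this case the hyperplane and the line belong to the same flag.

**6.1. Definition.** *Let $\nu\prec\mu\prec\lambda$ and $\nu\prec\mu'\prec\lambda$. The configuration $\begin{pmatrix}\lambda&\mu\\ \mu'&\nu\end{pmatrix}$ has type $S1$ if the squares $\lambda-\mu$ and $\mu-\nu$ are adjacent (which forces $\mu=\mu'$), and type $S2$ if $\mu\neq\mu'$.*

**6.2. Lemma.** *The following property is generic: either $n<2$, or, with $H=f_{n-1}$ and $l=f_1$, the configuration*
$$
\begin{pmatrix}\lambda&\mu\\ \mu'&\nu\end{pmatrix}=\begin{pmatrix}J(V)&J(H)\\ J(V/l)&J(H/l)\end{pmatrix}
$$
*has type $S1$ or $S2$.*

*Proof.* The property is constructible, as it depends only on ranks, and it does not involve $f'$. So it suffices to prove that it holds on a dense subset of each $\mathcal F_\eta$. Cover $\mathcal F_\eta$ by the irreducible sets obtained by fixing $H$ and requiring $(f_0,\ldots,f_{n-1})$ to lie in a given $\mathcal F^*_{\eta|_H,T}$. On such a set $\mu$ and $\nu$ are constant. If $\mu-\nu$ lies in column $c$, then $l$ ranges over all lines of $W_c(H)$ outside $W_{c+1}(H)$.

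If $\lambda-\mu$ and $\mu-\nu$ are adjacent, the type is $S1$. Otherwise they are distinct corners of $\lambda$, and comparing dimensions gives $W_c(H)=W_c(V)\neq W_{c+1}(V)$. The condition $l\not\subseteq W_{c+1}(V)$ then defines a non-empty open subset. On it $\lambda-\mu'$ lies in column $c$ by lemma 5.1, so $\mu'\neq\mu$ and the type is $S2$. ∎

**6.3. Theorem** (van Leeuwen). *For $f$ in a dense open subset of $\mathcal F_\eta$, every configuration (3) of the family $\lambda^{[i,j]}=J(f_{n-j}/f_i)$, defined for $i+j\leq n$, has type $S1$ or $S2$.*

*Proof.* The configuration (3) is that of lemma 6.2 for the subquotient on $f_{n-j}/f_i$. By propositions 3.3 and 3.1, the assertion holds for all $(f,f')$ in a dense open subset of each $\mathcal F_{\eta,T}\times\mathcal F_{\eta,T}$. Fixing a suitable $f'$ gives a dense open subset of $\mathcal F_{\eta,T}$ on which it holds. The union of these subsets over $T\in\mathcal T_\lambda$ is constructible and dense in $\mathcal F_\eta$, so it contains a dense open subset. ∎

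The interpretations of jeu de taquin and of Littlewood–Richardson tableaux in [vL2, §4] start from this theorem. We have nothing to add to their derivation there.

## References.

[BF] T. Britz and S. Fomin, Finite posets and Ferrers shapes, *Adv. Math.* **158** (2001), 86–127; arXiv:math/9912126.

[Fo] S. V. Fomin, Generalized Robinson–Schensted–Knuth correspondence, *J. Soviet Math.* **41** (1988), 979–991.

[Ga] E. R. Gansner, Acyclic digraphs, Young tableaux and nilpotent matrices, *SIAM J. Algebraic Discrete Methods* **2** (1981), 429–440.

[KT] S. N. Karp and H. Thomas, $q$-Whittaker functions, finite fields, and Jordan forms, arXiv:2207.12590.

[vL1] M. A. A. van Leeuwen, The Robinson–Schensted and Schützenberger algorithms, an elementary approach, *Electron. J. Combin.* **3**(2) (1996), R15.

[vL2] M. A. A. van Leeuwen, Flag varieties and interpretations of Young tableau algorithms, *J. Algebra* **224** (2000), 397–426; arXiv:math/9908041.

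[Me] A. Melnikov, On orbital variety closures in $\mathfrak{sl}_n$. I. Induced Duflo order, *J. Algebra* **271** (2004), 179–233; arXiv:math/0311472.

[Ng] S. Nguyen, RSK with a twist, mirabolic Steinberg variety, and Pak–Postnikov representations, arXiv:2611.31409.

[Sp1] N. Spaltenstein, The fixed point set of a unipotent transformation on the flag manifold, *Indag. Math.* **38** (1976), 452–456.

[Sp2] N. Spaltenstein, *Classes unipotentes et sous-groupes de Borel*, Lecture Notes in Math. 946, Springer, 1982.

[St1] R. Steinberg, On the desingularization of the unipotent variety, *Invent. Math.* **36** (1976), 209–224.

[St2] R. Steinberg, An occurrence of the Robinson–Schensted correspondence, *J. Algebra* **113** (1988), 523–528.
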